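\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[left=3.4cm,top=2.4cm,bottom=3.4cm,right=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Rquot}{\R_0/\mathord{\sim}}
\newcommand{\Thoma}{\mathbb{T}}
\newcommand{\ot}{\otimes}
\newcommand{\tp}[1]{^{\otimes #1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{An elementary classification of\\ unitary involutive R-matrices}
\author{Claude}
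\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lechner, Pennig and Wood classified the unitary involutive solutions of the Yang-Baxter equation, up to equivalence of their symmetric group representations, by pairs of Young diagrams. They also showed that the partial trace is a complete invariant, and identified the resulting characters of $S_\infty$. We prove these three theorems by finite dimensional linear algebra. A trace computation on three tensor factors replaces the subfactor theory of the original proof, and the ranks of antisymmetrizers replace its faithfulness and number theoretic arguments.

\medskip
\noindent{\bf Mathematics Subject Classification:} 16T25, 20C30, 20C32
\end{abstract}

\section{Introduction}

The Yang-Baxter equation turns a single operator on two tensor factors into representations of all braid groups, which accounts for its use in knot theory, statistical mechanics and quantum field theory. For an operator $R$ on the tensor square of a complex Hilbert space $V$, it reads
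\begin{align}\label{eq:YBE}
 R_1R_2R_1=R_2R_1R_2\qquad\text{on }V\tp{3}.
\end{align}
Here and below, $R_k$ stands for $R$ acting on the factors $k$ and $k+1$ of a tensor power of $V$.

This article is about solutions that are unitary and involutive, $R=R^*=R^{-1}$, on spaces of finite dimension $d=\dim V\geq1$. We call $d$ the dimension of $R$, and write $\R_0(V)$ for the set of these R-matrices on $V$ and $\R_0$ for their union over all $V$. For $R\in\R_0(V)$ the braid group representations descend to the symmetric groups: sending the transposition $\sigma_k=(k,k+1)$ to $R_k$ defines a unitary representation $\rho_R^{(n)}$ of $S_n$ on $V\tp{n}$ for each $n\geq1$.

\begin{definition}
For $R,S\in\R_0$, we write $R\sim S$ if $\rho_R^{(n)}$ is equivalent to $\rho_S^{(n)}$ for every $n\geq1$.
\end{definition}

The quotient $\Rquot$ was determined by Lechner, Pennig and Wood \cite{LPW}. Their results involve the partial trace
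\begin{align*}
 \ptr R=(\id_{\End V}\ot\Tr_V)(R)\in\End V,
\end{align*}
which is selfadjoint because $R$ is. We identify a Young diagram $a$, possibly empty, with its row lengths $a_1\geq a_2\geq\ldots$, and write $|a|$ for its number of boxes. To a pair of diagrams we attach the diagonal matrix
\begin{align}\label{eq:D}
 D(a,b)=\bigoplus_i a_i\,\id_{\mathbb{C}^{a_i}}\;\oplus\;\bigoplus_j(-b_j)\,\id_{\mathbb{C}^{b_j}}
\end{align}
of size $|a|+|b|$. Similarity of endomorphisms is denoted by $\cong$.

\begin{itheorem}\label{theorem:Young}
For every $R\in\R_0$ there is exactly one pair $(a,b)$ of Young diagrams with $\ptr R\cong D(a,b)$. The map $R\mapsto(a,b)$ induces a bijection from $\Rquot$ onto the set of all pairs other than $(\emptyset,\emptyset)$, and $R$ has dimension $|a|+|b|$.
\end{itheorem}

\begin{itheorem}\label{theorem:ptr}
For $R,S\in\R_0$, one has $R\sim S$ if and only if $\ptr R\cong\ptr S$.
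\end{itheorem}

The third result concerns the infinite symmetric group $S_\infty=\bigcup_nS_n$. For $\sigma\in S_n$, the number
\begin{align*}
 \chi_R(\sigma)=d^{-n}\Tr\rho_R^{(n)}(\sigma)
\end{align*}
does not change when $n$ is increased. The function $\chi_R$ on $S_\infty$ is called the \emph{Yang-Baxter character} of $R$. Extremal characters of $S_\infty$ are labeled by Thoma parameters $(\alpha,\beta)$, whose definition is given in Sect.~\ref{section:Thoma}.

\begin{itheorem}\label{theorem:Thoma}
If $R\in\R_0$ has dimension $d$ and diagrams $(a,b)$, then $\chi_R$ is extremal, and its non-zero Thoma parameters are $\alpha_i=a_i/d$ and $\beta_j=b_j/d$. In particular, all $d\alpha_i$ and $d\beta_j$ are integers. The Yang-Baxter characters are precisely the extremal characters whose Thoma parameters
\begin{enumerate}
 \item vanish with finitely many exceptions,
 \item have total sum $\sum_i\alpha_i+\sum_j\beta_j=1$, and
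 \item are rational.
\end{enumerate}
\end{itheorem}

The proof in \cite{LPW} starts from Thoma's classification \cite{Thoma}. It obtains finiteness and normalization of the parameters from a faithfulness theorem of Wassermann \cite{Wassermann}. It then relates $\chi_R$ to $\ptr R$ by means of II$_1$ subfactors and an ergodic theorem, building on work of Gohm and K\"ostler \cite{GK}. Rationality and integrality finally come from asymptotics and congruences of power sums. Conti and Lechner \cite{CL} extended the operator-algebraic part to all unitary R-matrices, using endomorphisms of Cuntz algebras and commuting squares, and this is also the framework of the recent article \cite{Lechner}. We know of no earlier proof that avoids von Neumann algebras.

\medskip

Our proof has three steps. With $T=\ptr R$, we show in Sect.~\ref{section:characters} that
\begin{align}\label{eq:exchange-intro}
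 R(1\ot T)R=T\ot1,
\end{align}
by computing the Hilbert-Schmidt distance of the two sides. This gives the characters of all $\rho_R^{(n)}$, and with them Thm.~\ref{theorem:ptr}. In Sect.~\ref{section:spectrum} we restrict $R$ to an eigenspace of $T$. The ranks of the antisymmetrizers then force the eigenvalue to be a non-zero integer dividing its multiplicity. In Sect.~\ref{section:structure} we check that every such spectrum occurs. Apart from linear algebra, Theorems~\ref{theorem:Young} and~\ref{theorem:ptr} only require that a representation of a finite group is determined by its character. Thoma's theorem appears at the very end, to translate the result into the language of Thm.~\ref{theorem:Thoma}.

\medskip

Several ingredients have been used before. The relation \eqref{eq:exchange-intro} follows from the subfactor analysis in \cite[Sect.~3]{LPW} and \cite{CL}. It is stated for normal forms in \cite[Sect.~4.1]{LPW}, where it is also observed that it yields their characters by direct calculation. The normal forms we use are those of \cite{LPW}. Restricting an involutive R-matrix by projections in a relative commutant is the reduction scheme of \cite{CL}. Positivity of antisymmetrizers is the argument by which Doplicher, Haag and Roberts quantized the statistics parameter \cite{DHR}, and it also occurs in Okounkov's proof of Thoma's theorem \cite{Okounkov}. Integrality of ranks is used to constrain Hecke R-matrices in \cite{Lechner}. The contribution of this article is the direct proof of \eqref{eq:exchange-intro}, and the observation that the ranks of the antisymmetrizers on the eigenspaces of $T$ then give all the constraints at once.

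\section{Partial traces and characters of \texorpdfstring{\boldmath{$S_n$}}{Sn}}\label{section:characters}

Fix $R\in\R_0(V)$, put $T=\ptr R$, and let $T_k$ be $T$ acting on the $k$-th tensor factor. Taking the trace over the last factor first, we have for $n\geq2$
\begin{align}\label{eq:rule}
 \Tr_{V\tp{n}}\big((X\ot1)R_{n-1}\big)=\Tr_{V\tp{(n-1)}}(XT_{n-1}),\qquad X\in\End V\tp{(n-1)}.
\end{align}

\subsection{The exchange relation}

\begin{lemma}\label{lemma:exchange}
On $V\ot V$, one has $RT_2R=T_1$.
\end{lemma}
\begin{proof}
Both operators are selfadjoint, and both have squared Hilbert-Schmidt norm $d\Tr_V(T^2)$. Their scalar product is
\begin{align*}
 \Tr_{V\tp{2}}(T_1RT_2R)
 &=\Tr_{V\tp{3}}(T_1R_1R_2R_1)&&\text{by \eqref{eq:rule} with $X=RT_1R$}\\
 &=\Tr_{V\tp{3}}(T_1R_2R_1R_2)&&\text{by \eqref{eq:YBE}}\\
 &=\Tr_{V\tp{3}}(T_1R_1)&&\text{since $R_2T_1R_2=T_1$}\\
 &=d\Tr_V(T^2)&&\text{by \eqref{eq:rule} with $X=T$},
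\end{align*}
where the first and third lines also use cyclicity of the trace. Their difference therefore has norm zero.
\end{proof}

\subsection{The character formula}

In what follows, fixed points of a permutation count as cycles of length one, and $T^0=\id_V$.

\begin{proposition}\label{proposition:character}
If $\sigma\in S_n$ has cycles of lengths $n_1,\ldots,n_c$, then
\begin{align}\label{eq:character}
 \Tr\rho_R^{(n)}(\sigma)=\prod_{s=1}^c\Tr_V(T^{n_s-1}).
\end{align}
\end{proposition}
\begin{proof}
Let $n\geq2$ and $k\geq0$. Lemma~\ref{lemma:exchange} gives $R_{n-1}T_n^k=T_{n-1}^kR_{n-1}$, so by \eqref{eq:rule},
\begin{align*}
 \Tr_{V\tp{n}}(R_1\cdots R_{n-1}T_n^k)=\Tr_{V\tp{(n-1)}}(R_1\cdots R_{n-2}T_{n-1}^{k+1}).
\end{align*}
Starting from $k=0$ and iterating, we get $\Tr_{V\tp{n}}(R_1\cdots R_{n-1})=\Tr_V(T^{n-1})$. This is \eqref{eq:character} for the $n$-cycle $\sigma_1\cdots\sigma_{n-1}$, and the case $n=1$ is trivial.

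A general $\sigma$ is conjugate to a product of such cycles on consecutive blocks of lengths $n_1,\ldots,n_c$. This product is represented by the tensor product of the operators for the blocks, so its trace is the product of their traces.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{theorem:ptr}]
The relation $R\sim S$ holds if and only if $\rho_R^{(n)}$ and $\rho_S^{(n)}$ have the same character for all $n$. By \eqref{eq:character}, this means
\begin{align*}
 \Tr\big((\ptr R)^k\big)=\Tr\big((\ptr S)^k\big)\qquad\text{for all }k\geq0.
\end{align*}
The case $k=0$ says that the dimensions agree. By Newton's identities, the remaining cases then say that the characteristic polynomials agree. For selfadjoint operators, this is equivalent to similarity.
\end{proof}

\section{The spectrum of the partial trace}\label{section:spectrum}

We now determine which eigenvalues and multiplicities $T$ can have. The first step reduces the question to R-matrices with scalar partial trace.

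\begin{lemma}\label{lemma:restriction}
Let $W\subset V$ be the eigenspace of $T$ for an eigenvalue $\la$. Then $R$ restricts to an R-matrix $S\in\R_0(W)$, and $\ptr S=\la\id_W$.
\end{lemma}
\begin{proof}
The $\la$-eigenspaces of $T_1$ and $T_2$ are $W\ot V$ and $V\ot W$. By Lemma~\ref{lemma:exchange}, $R$ interchanges them, and so it preserves their intersection $W\ot W$. The restriction $S$ inherits unitarity, involutivity and \eqref{eq:YBE}.

Extend an orthonormal basis of $W$ to an orthonormal basis $\{e_i\}_i$ of $V$. For $w,w'\in W$,
\begin{align*}
 \la\langle w,w'\rangle=\langle w,Tw'\rangle=\sum_i\langle w\ot e_i,R(w'\ot e_i)\rangle.
\end{align*}
The terms with $e_i\perp W$ vanish because $R(w'\ot e_i)\in V\ot W$. The other terms add up to $\langle w,(\ptr S)w'\rangle$.
\end{proof}

\begin{proposition}\label{proposition:spectrum}
Every eigenvalue of $T$ is a non-zero integer that divides its multiplicity.
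\end{proposition}
\begin{proof}
Let $\la$ be an eigenvalue of multiplicity $m\geq1$. Replacing $R$ by $-R$ if necessary, we may assume $\la\geq0$. Let $S$ be as in Lemma~\ref{lemma:restriction}, and let $c(\sigma)$ be the number of cycles of $\sigma\in S_n$. Prop.~\ref{proposition:character}, applied to $S$, gives
\begin{align*}
 \Tr\rho_S^{(n)}(\sigma)=m^{c(\sigma)}\la^{n-c(\sigma)}.
\end{align*}
Since $\sgn\sigma=(-1)^{n-c(\sigma)}$, the projection $\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\rho_S^{(n)}(\sigma)$ has rank
\begin{align}\label{eq:rank}
 r_n=\frac1{n!}\sum_{\sigma\in S_n}m^{c(\sigma)}(-\la)^{n-c(\sigma)}
 =\frac{m(m-\la)\cdots(m-(n-1)\la)}{n!}.
\end{align}
The second equality follows by induction on $n$. Indeed, each permutation of $k+1$ letters arises in exactly one way from a permutation of $k$ letters: the new letter is either added as a fixed point, contributing a factor $m$, or inserted into a cycle after one of the $k$ old letters, contributing a factor $-\la$.

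Being a rank, $r_n$ is a non-negative integer. If $\la=0$, then $r_n=m^n/n!$ lies strictly between $0$ and $1$ for large $n$. Hence $\la>0$.

Let $p\geq1$ be the smallest integer with $p\la\geq m$. The factors $m-k\la$ with $k<p$ are positive, so $r_{p+1}\geq0$ forces $m-p\la\geq0$. Thus $m=p\la$, and \eqref{eq:rank} gives $r_p=\la^p$. The rational number $\la=m/p$ therefore has an integer $p$-th power. So it is an integer, and it divides $m=p\la$.
\end{proof}

\section{The structure of \texorpdfstring{\boldmath{$\Rquot$}}{R0}}\label{section:structure}

\subsection{Normal forms and Young diagrams}

Every spectrum allowed by Prop.~\ref{proposition:spectrum} is attained by one of the normal forms of \cite[Sect.~4.1]{LPW}. We verify this directly.

\begin{lemma}\label{lemma:normalform}
For each pair of Young diagrams $(a,b)\neq(\emptyset,\emptyset)$ there is $N\in\R_0$ with $\ptr N=D(a,b)$.
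\end{lemma}
\begin{proof}
Let $V=\bigoplus_iV_i$ be the orthogonal decomposition into the summands of \eqref{eq:D}, so that $D(a,b)$ acts on $V_i$ as $\eps_i\dim V_i$ with a sign $\eps_i=\pm1$. For $u\in V_i$ and $v\in V_j$, set
\begin{align*}
 N(u\ot v)=\begin{cases}\eps_i\,u\ot v&\text{if }i=j,\\ v\ot u&\text{if }i\neq j.\end{cases}
\end{align*}
This is a unitary involution. For $w\in V_k$, both $N_1N_2N_1$ and $N_2N_1N_2$ send $u\ot v\ot w$ to
\begin{align*}
 \begin{cases}
  w\ot v\ot u&\text{if $i,j,k$ are distinct},\\
  \eps_i\,w\ot u\ot v&\text{if }i=j\neq k,\\
  \eps_j\,v\ot w\ot u&\text{if }i\neq j=k,\\
  \eps_i\,u\ot v\ot w&\text{if $i=k$, whether or not $j=i$}.
 \end{cases}
\end{align*}
Hence $N\in\R_0(V)$. Now let $u\in V_i$ and $u'\in V$. For a unit vector $e\in V_j$, the number $\langle u'\ot e,N(u\ot e)\rangle$ equals $\eps_i\langle u',u\rangle$ if $j=i$, and $\langle u',e\rangle\langle e,u\rangle=0$ otherwise. Summing over orthonormal bases of the $V_j$ gives $(\ptr N)u=\eps_i(\dim V_i)u$.
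\end{proof}

\begin{proof}[Proof of Thm.~\ref{theorem:Young}]
Let $R\in\R_0$, and let $m_\la$ be the multiplicity of $\la$ as an eigenvalue of the selfadjoint operator $\ptr R$. By Prop.~\ref{proposition:spectrum}, $m_\la=0$ unless $\la$ is a non-zero integer, and in that case $m_\la/|\la|$ is an integer. Consequently $\ptr R\cong D(a,b)$ holds for exactly one pair: for each $k\geq1$, the diagram $a$ has $m_k/k$ rows of length $k$, and $b$ has $m_{-k}/k$ rows of length $k$. Comparing sizes gives $d=|a|+|b|$. The map $R\mapsto(a,b)$ is well defined and injective on $\Rquot$ by Thm.~\ref{theorem:ptr}, and it is surjective by Lemma~\ref{lemma:normalform}.
\end{proof}

\subsection{Thoma parameters}\label{section:Thoma}

The characters of $S_\infty$ are the positive definite class functions with value $1$ at the identity, and the extremal ones are the extreme points of this convex set. Let $\Thoma$ be the set of pairs $(\alpha,\beta)$ of non-increasing sequences of non-negative reals with $\sum_i\alpha_i+\sum_j\beta_j\leq1$. For $(\alpha,\beta)\in\Thoma$, define
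\begin{align}\label{eq:Thoma}
 \chi_{\alpha,\beta}(\sigma)=\prod_{n\geq2}\Big(\sum_i\alpha_i^n+(-1)^{n+1}\sum_j\beta_j^n\Big)^{k_n(\sigma)},
\end{align}
where $\sigma\in S_\infty$ has $k_n(\sigma)$ cycles of length $n$.

\begin{theorem}[Thoma \cite{Thoma}]\label{theorem:Thoma1964}
The map $(\alpha,\beta)\mapsto\chi_{\alpha,\beta}$ is a bijection from $\Thoma$ onto the set of extremal characters of $S_\infty$.
\end{theorem}

The pair $(\alpha,\beta)$ is what is meant by the \emph{Thoma parameters} of $\chi_{\alpha,\beta}$.

\begin{proof}[Proof of Thm.~\ref{theorem:Thoma}]
Let $R\in\R_0$ have dimension $d$ and diagrams $(a,b)$. Put $\alpha_i=a_i/d$ and $\beta_j=b_j/d$, and pad both sequences with zeros. Then $(\alpha,\beta)$ lies in $\Thoma$ and satisfies conditions 1--3, because $d=|a|+|b|$. From $\ptr R\cong D(a,b)$ we read off
\begin{align*}
 d^{-n}\Tr\big((\ptr R)^{n-1}\big)=\sum_i\alpha_i^n+(-1)^{n+1}\sum_j\beta_j^n,\qquad n\geq1,
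\end{align*}
which equals $1$ for $n=1$. Comparing \eqref{eq:character} with \eqref{eq:Thoma} gives $\chi_R=\chi_{\alpha,\beta}$. By Thm.~\ref{theorem:Thoma1964}, $\chi_R$ is extremal with Thoma parameters $(\alpha,\beta)$.

Conversely, let $(\alpha,\beta)\in\Thoma$ satisfy conditions 1--3, and choose a common denominator $d\geq1$ of its entries. The non-zero numbers $d\alpha_i$ and $d\beta_j$ are the row lengths of two diagrams $a$ and $b$ with $|a|+|b|=d$. By the first part, the R-matrix $N$ of Lemma~\ref{lemma:normalform} has $\chi_N=\chi_{\alpha,\beta}$.
\end{proof}

The surjectivity in Thm.~\ref{theorem:Thoma1964}, which is its difficult part, only ensures that every extremal character has parameters, as the wording of Thm.~\ref{theorem:Thoma} presupposes. The identity $\chi_R=\chi_{\alpha,\beta}$ was obtained without it.

\end{document}
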